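\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Optimal Hamilton covers]{Optimal Hamilton covers of graphs of large minimum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\hc}{{\rm hc}}
\newcommand{\reg}{{\rm reg}^+}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\begin{abstract}
In 2014, K\"uhn and Osthus asked how many Hamilton cycles are needed to cover the edges of a graph $G$ with $n$ vertices and minimum degree $\delta>n/2$. We answer this question for all sufficiently large $n$:
\begin{itemize}
\item[(i)] $\lceil \delta(\delta-1)/(4\delta-2n)\rceil$ Hamilton cycles always suffice.
\item[(ii)] If $\delta\ge(1/2+\eps)n$ and $G$ has maximum degree $\Delta$, then $\delta(\delta-1)$ can be replaced by $2\lfloor\delta(\Delta+\delta-n)/2\rfloor$.
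\end{itemize}
Both bounds are attained for all admissible values of the parameters. We also give an exact formula for each almost regular graph as in (ii), and show that computing the smallest size of a cover is NP-hard for graphs with $\delta>n/2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and results}

A \emph{Hamilton cover} of a graph $G$ is a collection of Hamilton cycles of $G$ whose union is $G$. We write $\hc(G)$ for the smallest size of such a collection. Clearly $\hc(G)\ge\lceil\Delta(G)/2\rceil$.

Glebov, Krivelevich and Szab\'o~\cite{GKS} showed that this bound is asymptotically correct for random graphs which are not too sparse. Hefetz, K\"uhn, Lapinskas and Osthus~\cite{HKLO} proved that it is exact for a wide range of densities, and the remaining densities were dealt with in~\cite{DGMS,DK}. For regular graphs of degree at least $(1/2+\eps)n$, an asymptotic result appears in~\cite{survey}. This was superseded by the Hamilton decomposition theorems of K\"uhn and Osthus~\cite{Kelly,appl} and of Csaba, K\"uhn, Lo, Osthus and Treglown~\cite{CKLOT}.

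For the dual problem of packing Hamilton cycles, which goes back to Nash-Williams~\cite{NW}, the optimal bound in terms of the order and the minimum degree was found in~\cite{CKLOT,KLO}. In their ICM survey, K\"uhn and Osthus~\cite[Question~3.4]{ICM} asked for the number of Hamilton cycles needed to cover a graph $G$ on $n$ vertices with $\delta(G)>n/2$. (The inequality has to be strict: an edge added to one class of $K_{n/2,n/2}$ lies in no Hamilton cycle.) As far as we are aware, no sharp bound was known without a regularity or pseudorandomness assumption. Our main result provides one for every value of the minimum degree.

\begin{thm}\label{main}
There is an $n_0\in\mathbb N$ such that every graph $G$ on $n\ge n_0$ vertices with minimum degree $\delta>n/2$ satisfies
$$\hc(G)\le\left\lceil\frac{\delta(\delta-1)}{2(2\delta-n)}\right\rceil .$$
\end{thm}

The bound is best possible for all $n/2<\delta<n$. Indeed, join every vertex of a clique on $\delta$ vertices to every vertex of an independent set of size $n-\delta$. Then each Hamilton cycle uses exactly $2\delta-n$ of the $\binom{\delta}{2}$ edges of the clique. Note that
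\begin{equation}\label{identity}
\frac{\delta(\delta-1)}{2\delta-n}=n-1+\frac{(n-\delta)(n-\delta-1)}{2\delta-n},
\end{equation}
which is decreasing in $\delta$ in this range. So the bound is $\lceil(n-1)/2\rceil$ for complete graphs and grows to $(n^2-1)/8$ when $\delta=(n+1)/2$.

If the minimum degree is bounded away from $n/2$, we can take the maximum degree into account as well.

\begin{thm}\label{maxdeg}
For every $\eps>0$ there is an $n_0\in\mathbb N$ such that every graph $G$ on $n\ge n_0$ vertices with minimum degree $\delta\ge(1/2+\eps)n$ and maximum degree $\Delta$ satisfies
$$\hc(G)\le\left\lceil\frac{\lfloor\delta(\Delta+\delta-n)/2\rfloor}{2\delta-n}\right\rceil .$$
\end{thm}

This is best possible whenever a graph with parameters $n,\delta,\Delta$ exists. To see this, replace the clique in the above example by a graph on $\delta$ vertices with maximum degree $\Delta+\delta-n$ and $\lfloor\delta(\Delta+\delta-n)/2\rfloor$ edges. For $\Delta=\delta$ the bound equals $\lceil\delta/2\rceil$. We do not know whether Theorem~\ref{maxdeg} extends to all $\delta>n/2$.

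One may also ask for the value of $\hc(G)$ for an individual graph $G$. Let $\reg(G)$ be the least even $r$ such that one can turn $G$ into an $r$-regular multigraph by repeating some of its edges. Adding up the cycles of a Hamilton cover shows that $\hc(G)\ge\reg(G)/2$. This can exceed $\lceil\Delta(G)/2\rceil$ even for almost regular graphs: an example from~\cite{HKLO} is a complete graph of odd order with one edge removed. For such graphs there is no further obstruction.

\begin{thm}\label{almostreg}
For every $\eps>0$ there is an $n_0\in\mathbb N$ such that the following holds. Let $G$ be a graph on $n\ge n_0$ vertices with $\delta(G)\ge(1/2+\eps)n$ and $\Delta(G)-\delta(G)\le\eps^3n/10$. Then $\hc(G)=\reg(G)/2$.
\end{thm}

Here $\reg(G)$ can be found in polynomial time using $b$-matchings (see e.g.~\cite{Schrijver}). Our final result shows that one cannot expect a formula of this kind for all the graphs in Theorem~\ref{main}.

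\begin{prop}\label{hard}
It is NP-hard to compute $\hc(G)$ for graphs $G$ with $\delta(G)>|G|/2$.
\end{prop}

\subsection{Overall structure of the argument}

The proof of Theorem~\ref{main} depends on the size of $t:=2\delta-n$.

If $t$ is linear in $n$, we use Theorem~\ref{maxdeg}, which is proved in Section~\ref{sec:large}. We first repeat edges of $G$ to obtain a regular multigraph of exactly the right degree. (Tutte's theorem is used for a similar purpose in~\cite{HKLO}.) The main point is that this can be done with bounded multiplicities. We then split this multigraph into boundedly many regular `robust expanders', each of which has a Hamilton decomposition by~\cite{Kelly,appl}.

If $t$ is small compared to $n$, the multiplicities can no longer be bounded. On the other hand, we are now allowed far more than $n$ cycles. So it suffices to cover $G$ by small path systems, each of which lies in a Hamilton cycle. This is done in Section~\ref{sec:small}. As in~\cite{KLO}, we distinguish three cases:
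\begin{itemize}
\item[(a)] $G$ is a robust expander;
\item[(b)] $G$ is close to two disjoint cliques;
\item[(c)] $G$ has an almost independent set of size $\lfloor n/2\rfloor$.
\end{itemize}
The extremal example belongs to (c), and only in this case do we need to count exactly. We use a technique from~\cite{CKLOT,KLO4}: edges which are hard to cover are shared out evenly among small matchings, and these are then completed into path systems which meet the counting constraints of a Hamilton cycle.

Proposition~\ref{hard} is proved in Section~\ref{sec:hard}.

\section{Notation and tools}

\subsection{Notation}

Graphs are simple, and multigraphs have no loops. The \emph{underlying graph} of a multigraph has one edge for each adjacent pair of vertices. For a graph $G$ and $X,Y\subseteq V(G)$, let $e_G(X):=e(G[X])$ and let $d_G(v,X)$ be the number of neighbours of $v$ in $X$. Let $e_G(X,Y):=\sum_{v\in Y}d_G(v,X)$, so that edges inside $X\cap Y$ are counted twice. For disjoint $X$ and $Y$, the bipartite graph formed by the $XY$-edges is denoted by $G[X,Y]$. The subscript $G$ is sometimes dropped.

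A \emph{path system} is a union of vertex-disjoint paths. Matchings may be empty. A vertex is \emph{covered} by a path system if it is incident to one of its edges.

If a statement is made for $0<a\ll b$, we mean that it holds whenever $a$ is sufficiently small in terms of $b$. Longer hierarchies are read in the same way.

For $X\subseteq V(G)$ and $n:=|G|$, let $RN_\nu(X)$ be the set of vertices with at least $\nu n$ neighbours in $X$. We call $G$ a \emph{robust $(\nu,\tau)$-expander} if $|RN_\nu(X)|\ge|X|+\nu n$ whenever $\tau n\le|X|\le(1-\tau)n$. A digraph is a \emph{robust $(\nu,\tau)$-outexpander} if the same holds with `inneighbours' in place of `neighbours'.

\subsection{Tools}

We need four results on Hamilton cycles. The first is due to P\'osa.

\begin{thm}[\cite{Posa}]\label{posa}
Let $t\ge0$ and let $G$ be a graph on $n\ge3$ vertices with $\delta(G)\ge(n+t)/2$. Then every path system in $G$ with at most $t$ edges lies in a Hamilton cycle of $G$.
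\end{thm}

\begin{thm}[\cite{KOT}]\label{kot}
Suppose that $0<1/n\ll\nu\le\tau\ll\alpha<1$. Then every robust $(\nu,\tau)$-outexpander on $n$ vertices whose in- and outdegrees are all at least $\alpha n$ has a Hamilton cycle.
\end{thm}

\begin{thm}[\cite{Kelly,appl}]\label{ko}
For every $\alpha>0$ there is a $\tau>0$ such that for every $\nu>0$ and all sufficiently large $n$ the following holds. If $r\ge\alpha n$ is even, then every $r$-regular robust $(\nu,\tau)$-expander on $n$ vertices has a decomposition into Hamilton cycles.
\end{thm}

\begin{thm}[\cite{CKLOT}]\label{cklot}
If $n$ is sufficiently large and $r\ge n/2$ is even, then every $r$-regular graph on $n$ vertices has a decomposition into Hamilton cycles.
\end{thm}

The case distinction in Section~\ref{sec:small} comes from the next lemma.

\begin{lemma}[\cite{KLO}]\label{three}
Suppose that $0<1/n\ll\nu\ll\tau,\eps<1$. Every graph $G$ on $n$ vertices with $\delta(G)\ge n/2$ has one of the following properties:
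\begin{itemize}
\item[(a)] $G$ is a robust $(\nu,\tau)$-expander;
\item[(b)] $e(A,V(G)\setminus A)\le\eps n^2$ for some set $A$ of $\lfloor n/2\rfloor$ vertices;
\item[(c)] $e(A)\le\eps n^2$ for some set $A$ of $\lfloor n/2\rfloor$ vertices.
\end{itemize}
\end{lemma}

We will use Tutte's $f$-factor theorem in the following form, where $f(X):=\sum_{v\in X}f(v)$.

\begin{thm}[\cite{Tutte}, see also~\cite{Schrijver}]\label{tutte}
Let $H$ be a multigraph and let $f:V(H)\to\mathbb N\cup\{0\}$. For disjoint $X,Y\subseteq V(H)$ put
$$\Phi(X,Y):=f(Y)-f(X)+\sum_{v\in X}d_{H-Y}(v),$$
and let $q(X,Y)$ be the number of components $C$ of $H-(X\cup Y)$ for which $f(V(C))+e_H(V(C),X)$ is odd. Then $\Phi(X,Y)-q(X,Y)\equiv f(V(H))\pmod 2$. Moreover, $H$ has a spanning submultigraph with degree $f(v)$ at each vertex $v$ if and only if $\Phi(X,Y)\ge q(X,Y)$ for all disjoint $X,Y$.
\end{thm}

Part (i) of the next proposition is a standard consequence of Vizing's theorem (see e.g.~\cite{West}). To obtain (ii), apply (i) with $m=|H|$ and cut each matching into pieces of size $p$ and at most one smaller piece.

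\begin{prop}\label{matchings}
Let $H$ be a graph and let $m,p\in\mathbb N$.
\begin{itemize}
\item[(i)] If $m>\Delta(H)$, then $H$ decomposes into $m$ matchings, each with $\lfloor e(H)/m\rfloor$ or $\lceil e(H)/m\rceil$ edges.
\item[(ii)] $H$ decomposes into at most $|H|+e(H)/p$ matchings, each with at most $p$ edges.
\end{itemize}
\end{prop}

Finally, recall Hoeffding's inequality~\cite{Hoeffding}: if $Z$ is a sum of $N$ independent random variables with values in $[0,c]$, then $\mathbb P(|Z-\mathbb EZ|\ge a)\le2e^{-2a^2/(c^2N)}$ for all $a>0$.

\section{The case when $2\delta-n$ is linear in $n$}\label{sec:large}

In this section we prove Theorems~\ref{maxdeg} and~\ref{almostreg}.

\subsection{Step 1: Constructing a regular multigraph}

The following lemma holds for all $\delta>n/2$. Its bound on the multiplicities is a constant precisely when $2\delta-n$ is linear in $n$.

\begin{lemma}\label{regularize}
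Let $G$ be a graph on $n\ge3$ vertices with minimum degree $\delta>n/2$ and maximum degree $\Delta$. Let $t:=2\delta-n$ and
$$k:=\left\lceil\lfloor\delta(\Delta+\delta-n)/2\rfloor/t\right\rceil.$$
Then there is a $2k$-regular multigraph $G^*$ with underlying graph $G$ in which every edge has multiplicity at most $n/t+8$.
\end{lemma}

\begin{proof}
Let $s:=n-\delta$, $g:=\Delta-\delta$ and $\beta:=2k-\Delta$. Then $t=\delta-s$ and $0\le g<s$. Since $\delta(\Delta+\delta-n)=\Delta t+gs$, the definition of $k$ gives
\begin{equation}\label{beta}
\beta t-gs\ge-1\qquad\text{and}\qquad\beta<gs/t+2.
\end{equation}
If $g=0$, then $G$ is regular. So $\delta n$ and $\delta t$ are even and $k=\lceil\delta/2\rceil$. In this case either $\beta=1$, or $\beta=0$ and we can take $G^*:=G$. If $g\ge1$, then $s\ge2$, and \eqref{beta} implies that $\beta\ge1$. So we may assume that $\beta\ge1$.

Let $\mu:=\lceil2s/t\rceil+5$. By \eqref{beta},
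\begin{equation}\label{mu}
2\beta+g\le2s^2/t+4+s\le\mu s.
\end{equation}
Obtain $H$ from $G$ by giving every edge multiplicity $\mu+1$, and let $f(v):=2k-d_G(v)$. Thus $\beta\le f(v)\le\beta+g$ for all $v$, and $f(V(G))$ is even. It suffices to find a spanning submultigraph of $H$ with degrees $f(v)$. Indeed, adding it to $G$ gives a $2k$-regular multigraph with multiplicities at most $\mu+2\le n/t+8$.

We apply Theorem~\ref{tutte}. Consider disjoint sets $X,Y$ of sizes $x,y$, let $z:=n-x-y$, and write $\Phi$ and $q$ for $\Phi(X,Y)$ and $q(X,Y)$. Since $\Phi-q$ is even, we only need to show that $\Phi\ge q-1$. Clearly $q\le z$. Also $q\le x+y+1$, as $G$ is Hamiltonian. So it is enough to prove that
\begin{equation}\label{goal}
\Phi\ge z-1\qquad\text{or}\qquad\Phi\ge x+y.
\end{equation}
Let $w:=\delta-y$, so that $x=s+w-z$.

\medskip\noindent\textbf{Case 1: $w\le0$.}
Then $y\ge\delta$ and $x\le s-z$. Hence
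$$\Phi\ge\beta\delta-(\beta+g)(s-z)=\beta t-gs+(\beta+g)z\overset{\eqref{beta}}{\ge}z-1.$$

\noindent\textbf{Case 2: $w>0$.}
Every vertex has at least $w$ neighbours outside $Y$ in $G$. So writing $\lambda:=\beta+g-\mu w$, we have
$$\Phi\ge\beta y-(\beta+g)x+(\mu+1)wx\ge\beta y+x-\lambda x.$$
If $\lambda\le0$, this gives $\Phi\ge x+y$. Otherwise $1\le\lambda\le\beta+g$, and
\begin{align*}
\Phi&\ge\beta(\delta-w)-\lambda(s+w-z)\\
&=(\beta t-gs)+w(\mu s-\beta-\lambda)+\lambda z\overset{\eqref{beta},\eqref{mu}}{\ge}z-1.
\end{align*}
So \eqref{goal} holds in both cases.
\end{proof}

\subsection{Step 2: Decomposing the multigraph}

The next lemma is close to a result of Pfenninger~\cite{Pfenninger}, who also treats regular multigraphs by splitting them into robust expanders. We include a proof of the version that we need. Roughly speaking, a random splitting is already almost regular, and the degrees can be corrected by exchanging edges along paths of length three.

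\begin{lemma}\label{multi}
Suppose that $0<1/n\ll\eps,1/L$, where $L\in\mathbb N$. Let $G^*$ be a $2k$-regular multigraph on $n$ vertices such that
\begin{itemize}
\item[(i)] its underlying graph $G$ satisfies $\delta(G)\ge(1/2+\eps)n$;
\item[(ii)] every edge $e$ of $G$ has multiplicity $m(e)<L$ in $G^*$.
\end{itemize}
Then $G^*$ has a decomposition into $k$ Hamilton cycles.
\end{lemma}

\begin{proof}
Independently for each $e\in E(G)$, choose a uniformly random set $c(e)$ of $m(e)$ colours from $\{1,\dots,L\}$. Let $H_i$ be the spanning subgraph of $G$ formed by the edges $e$ with $i\in c(e)$. Thus $H_1,\dots,H_L$ decompose $G^*$. For $i\ne j$, call $e$ an \emph{$(i,j)$-edge} if $i\in c(e)$ and $j\notin c(e)$. This happens with probability
$$\frac{m(e)(L-m(e))}{L(L-1)}\ge\frac1L.$$
By (i), any two vertices have at least $2\eps n$ common neighbours. So by Hoeffding's inequality and a union bound, we can fix a choice with the following properties for all distinct $i,j\le L$:
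\begin{itemize}
\item[(a$_1$)] $|d_{H_i}(v)-2k/L|\le n^{2/3}$ for every vertex $v$.
\item[(a$_2$)] For all distinct vertices $u,v$ there are at least $\eps n/L^2$ vertices $w$ such that $uw$ is an $(i,j)$-edge and $vw$ is a $(j,i)$-edge.
\item[(a$_3$)] $e_{H_i}(X,Y)\ge e_G(X,Y)/L-n^{5/3}$ for all $X,Y\subseteq V(G)$.
\end{itemize}
(In (a$_3$), each of the $4^n$ pairs $X,Y$ fails with probability at most $2e^{-n^{4/3}}$.)

We now make the $H_i$ regular. Let $r$ be the least even integer with $r\ge2k/L+n^{2/3}$. For each $i<L$, the numbers $r-d_{H_i}(v)$ lie between $0$ and $3n^{2/3}$ and have an even sum. So there is a list of pairs $u,v$ (where $u=v$ is allowed) in which each vertex $v$ occurs exactly $r-d_{H_i}(v)$ times.

For every $i<L$ and every pair $u,v$ in the $i$th list, we will choose a walk $uww'v$ with $w,w'\notin\{u,v\}$ such that $uw$ and $w'v$ are $(L,i)$-edges and $ww'$ is an $(i,L)$-edge. All these walks will be edge-disjoint. We choose them one by one, and let $U$ denote the union of those chosen so far. Then $e(U)\le5Ln^{5/3}$ throughout. Call a vertex \emph{heavy} if its degree in $U$ is at least $n^{5/6}$. There are at most $10Ln^{5/6}$ heavy vertices. We never take $w$ or $w'$ to be heavy, and so
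$$\Delta(U)\le n^{5/6}+2+3Ln^{2/3}\le2n^{5/6}.$$
By (a$_2$), at least $\eps n/L^2$ of the edges at $u$ are $(L,i)$-edges. So we can choose one such edge $uw\notin U$ for which $w\ne v$ is not heavy. Applying (a$_2$) to $w$ and $v$, we then find a suitable vertex $w'\ne u$ which is not heavy and satisfies $ww',w'v\notin U$.

For each walk $uww'v$ chosen for colour $i$, interchange the colours $i$ and $L$ on its three edges. In $H_i$ this adds one edge at each end of the walk and leaves the degrees of $w$ and $w'$ unchanged. The resulting graphs $H'_1,\dots,H'_L$ still decompose $G^*$. Moreover, $H'_i$ is $r$-regular for $i<L$, and hence $H'_L$ is $(2k-(L-1)r)$-regular. As $2k\ge n/2$, all these degrees are even and at least $n/(3L)$.

Let $\tau$ be given by Theorem~\ref{ko} for $\alpha:=1/(3L)$, and let $\nu:=\eps\tau/(5L)$. It remains to show that each $H'_i$ is a robust $(\nu,\tau)$-expander. Suppose that this fails for some set $X$ with $\tau n\le|X|\le(1-\tau)n$. Let $Y$ be the complement of $RN_\nu(X)$ in $H'_i$. Then $|X|+|Y|>(1-\nu)n$ and $e_{H'_i}(X,Y)\le\nu n^2$. Both $X$ and $Y$ have size at least $\tau n/2$, and one of them has size at least $(1-\nu)n/2$. By (i), every vertex of $G$ has at least $\eps n/2$ neighbours in the latter set. So $e_G(X,Y)\ge\eps\tau n^2/4$, and (a$_3$) gives
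$$e_{H'_i}(X,Y)\ge\frac{\eps\tau n^2}{4L}-n^{5/3}-2e(U)>\nu n^2,$$
a contradiction. Thus Theorem~\ref{ko} applies to every $H'_i$.
\end{proof}

\subsection{Proofs of Theorems~\ref{maxdeg} and~\ref{almostreg}}

\begin{proof}[Proof of Theorem~\ref{maxdeg}]
We have $2\delta-n\ge2\eps n$. So the multigraph $G^*$ given by Lemma~\ref{regularize} has multiplicities at most $1/(2\eps)+8$. By Lemma~\ref{multi} it decomposes into $k$ Hamilton cycles, and these form a Hamilton cover of $G$ of the required size.
\end{proof}

For Theorem~\ref{almostreg} we have no control over the multiplicities. However, there are now so few repeated edges that they can be covered greedily.

\begin{proof}[Proof of Theorem~\ref{almostreg}]
We may assume that $\eps<1/2$. Let $r:=\reg(G)$, $\delta:=\delta(G)$ and $\Delta:=\Delta(G)$. By Lemma~\ref{regularize},
$$b:=r-\delta\le\frac{(\Delta-\delta)\delta}{2\delta-n}+2\le\frac{\eps^2n}{10}.$$
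Let $E$ be a multigraph consisting of additional copies of edges of $G$ such that $G+E$ is $r$-regular. Then $\Delta(E)\le b$, so $E$ decomposes into at most $2b$ matchings. By cutting these into pieces, we decompose $E$ into matchings $M_1,\dots,M_N$ with at most $\eps n$ edges each, where
$$N\le2b+b/\eps\le\eps n/5.$$

Let $G_1:=G$. Given $G_i$ with $i\le N$, choose a Hamilton cycle $C_i$ with $M_i\subseteq C_i\subseteq G_i\cup M_i$. Obtain $G_{i+1}$ from $G_i$ by deleting the edges of $C_i$ which are not in $M_i$. Theorem~\ref{posa} guarantees that $C_i$ exists, since $\delta(G_i)\ge\delta-2N\ge(n+\eps n)/2$.

Now $G+E$ decomposes into $C_1,\dots,C_N$ and the graph $G_{N+1}$. So $G_{N+1}$ is regular of even degree $r-2N$, and this degree is at least $n/2$. By Theorem~\ref{cklot}, it decomposes into Hamilton cycles. Altogether we have covered $G$ by $r/2$ Hamilton cycles.
\end{proof}

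\section{The case when $2\delta-n$ is small}\label{sec:small}

Throughout this section, $G$ is a graph on $n$ vertices with minimum degree $\delta>n/2$, and
$$t:=2\delta-n\qquad\text{and}\qquad k:=\left\lceil\binom{\delta}{2}\Big/t\right\rceil.$$
Our aim is to show that $\hc(G)\le k$ if $t\le\eta n$ for a small constant $\eta$. Since $\delta\ge(n+1)/2$, we then have
\begin{equation}\label{klarge}
k\ge\frac{n^2-1}{8t}\ge\frac{n}{9\eta}.
\end{equation}

\subsection{Extending path systems into Hamilton cycles}

Theorem~\ref{posa} allows us to cover any $n^2/9$ edges with room to spare. So we are done if the remaining edges can be covered much more efficiently.

\begin{lemma}\label{slack}
Suppose that $0<1/n\ll\eta\ll\xi<1$ and that $t\le\eta n$. Suppose that $G$ has a subgraph $G'$ such that
\begin{itemize}
\item[(i)] $e(G)-e(G')\le n^2/9$;
\item[(ii)] every matching in $G'$ with at most $\xi n$ edges lies in a Hamilton cycle of $G$.
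\end{itemize}
Then $\hc(G)\le k$.
\end{lemma}

\begin{proof}
By Proposition~\ref{matchings}(ii) and Theorem~\ref{posa}, the edges outside $G'$ can be covered by at most $n+n^2/(9t)$ Hamilton cycles. By Proposition~\ref{matchings}(ii) and (ii), at most $n+n/\xi$ further Hamilton cycles cover $G'$. Hence
$$\hc(G)\le\frac{n^2}{9t}+\frac{3n}{\xi}\le\left(\frac19+\frac{3\eta}{\xi}\right)\frac{n^2}{t}\overset{\eqref{klarge}}{\le}k.\qedhere$$
\end{proof}

In Cases (b) and (c), $G$ contains almost all edges of a graph $K$ in which Hamilton cycles are easy to construct. The next lemma transfers such cycles to $G$. Its proof is a variant of the closure argument of Bondy and Chv\'atal~\cite{BC}.

\begin{lemma}\label{transfer}
Let $\alpha>0$ and let $S,T$ be a partition of a set $V$ of $n$ vertices. Let $K$ be either the complete bipartite graph with classes $S$ and $T$, or the union of the complete graphs on $S$ and on $T$. Suppose that
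\begin{itemize}
\item[(i)] $H$ is a spanning subgraph of $K$ with $\delta(H)\ge\alpha n$ and $e(K)-e(H)\le\alpha^2n^2/8$;
\item[(ii)] $F$ is a path system on $V$ with at most $\alpha n/5$ edges;
\item[(iii)] $K\cup F$ has a Hamilton cycle containing $F$.
\end{itemize}
Then $H\cup F$ has a Hamilton cycle containing $F$.
\end{lemma}

\begin{proof}
Suppose not. Choose a maximal graph $H'$ with $H\subseteq H'\subseteq K$ such that $H'\cup F$ has no Hamilton cycle containing $F$. Let $J$ consist of the edges of $K$ which are not in $H'$. By (iii), $J$ has an edge. If all non-isolated vertices of $J$ had degree greater than $\alpha n/2$, then we would have $e(J)>\alpha^2n^2/8$, contradicting (i). So $J$ has an edge $uv$ with $d_J(v)\le\alpha n/2$.

By maximality, $(H'+uv)\cup F$ has a Hamilton cycle $C$ containing $F$. Note that $uv$ lies in $C$ but not in $F$. Orient $C$ from $u$ to $v$, and write $x^+$ for the successor of a vertex $x$.

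By (i) and (ii), more than $\alpha n/2$ of the neighbours $x$ of $u$ in $H'$ are not covered by $F$. For each such $x$, the edges $vu$, $ux$ and $xx^+$ all lie in $K$, and $x^+\ne v$. For both choices of $K$ it follows that $vx^+\in K$. Since $d_J(v)\le\alpha n/2$, one of these vertices $x$ satisfies $vx^+\in H'$. Replacing the edges $uv,xx^+$ of $C$ by $ux,vx^+$ gives a Hamilton cycle of $H'\cup F$ containing $F$, a contradiction.
\end{proof}

In the bipartite setting, condition (iii) can be checked by counting. Given a partition $S,T$ of $V$, we call a path system $F$ \emph{balanced} if each of its paths lies inside $S$, lies inside $T$ or is a single $ST$-edge, and
$$e_F(T)-e_F(S)=|T|-|S|.$$
Note that every Hamilton cycle on $V$ satisfies this equation too.

\begin{prop}\label{balanced}
Let $K$ be the complete bipartite graph with classes $S$ and $T$, where $|K|\ge3$. If $F$ is a balanced path system, then $K\cup F$ has a Hamilton cycle containing $F$.
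\end{prop}

\begin{proof}
View the vertices not covered by $F$ as trivial paths, and let $c$ be the number of $ST$-edges of $F$. There are $|S|-c-e_F(S)$ paths inside $S$ and $|T|-c-e_F(T)$ paths inside $T$. These numbers are equal, so we can link these paths in pairs using edges of $K$. We obtain a spanning path system in which every path has one end in $S$ and the other in $T$. Further edges of $K$ join these paths into a cycle.
\end{proof}

\subsection{The robust expander case}

\begin{lemma}\label{expander}
Suppose that $0<1/n\ll\eta\ll\nu\ll\tau\ll1$ and that $t\le\eta n$. If $G$ is a robust $(\nu,\tau)$-expander, then $\hc(G)\le k$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{slack} with $G':=G$ and $\xi:=\nu/4$. Consider a matching $M=\{x_1y_1,\dots,x_my_m\}$ with $m\le\nu n/4$. Replace each edge of $G$ by two opposite arcs. Then replace each pair $x_i,y_i$ by a single vertex $z_i$, which inherits the arcs entering $x_i$ and the arcs leaving $y_i$, and discard all loops. The resulting digraph $D$ has $N:=n-m$ vertices, and all its in- and outdegrees are at least $n/2-2m\ge N/3$.

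Let $X\subseteq V(D)$ satisfy $2\tau N\le|X|\le(1-2\tau)N$, and let $X':=X\setminus\{z_1,\dots,z_m\}$. Then $\tau n\le|X'|\le(1-\tau)n$. Every vertex in $RN_\nu(X')$ which is not covered by $M$ has at least $\nu n$ inneighbours in $X$. There are at least $|X'|+\nu n-2m\ge|X|+\nu n/4$ such vertices. Thus $D$ is a robust $(\nu/4,2\tau)$-outexpander. By Theorem~\ref{kot} it has a Hamilton cycle, and this corresponds to a Hamilton cycle of $G$ containing $M$.
\end{proof}

\subsection{The two cliques case}

\begin{lemma}\label{cliques}
Suppose that $0<1/n\ll\eta\ll\eps\ll1$ and that $t\le\eta n$. Let $A,B$ be a partition of $V(G)$ with $|A|=\lfloor n/2\rfloor$ and $e(A,B)\le\eps n^2$. Then $\hc(G)\le k$.
\end{lemma}

\begin{proof}
At most $2\sqrt\eps n$ vertices have more than $\sqrt\eps n$ neighbours in the opposite class. Reassign each of these vertices to one of the classes $A,B$ in which it has at least $n/4$ neighbours, and call the new classes $S$ and $T$. Let $H:=G[S]\cup G[T]$, and let $K$ be the union of the complete graphs on $S$ and on $T$. Then $\delta(H)\ge n/5$ and $e(S,T)\le3\sqrt\eps n^2$. Moreover, $|S|$ and $|T|$ differ from $n/2$ by at most $3\sqrt\eps n$. Since $e(G)\ge n^2/4$, it follows that
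$$e(K)-e(H)\le(n^2/4+9\eps n^2)-(n^2/4-3\sqrt\eps n^2)\le4\sqrt\eps n^2.$$

As $G$ is Hamiltonian, no single vertex meets all $ST$-edges. So there are two disjoint $ST$-edges $f_1$ and $f_2$. Obtain $G'$ from $H$ by deleting their four endvertices. Then $e(G)-e(G')\le3\sqrt\eps n^2+4n\le n^2/9$.

Let $M$ be a matching in $G'$ with at most $\eps n$ edges, and let $F:=M+f_1+f_2$. In each of the two cliques of $K$, the ends of $f_1$ and $f_2$ are joined by a spanning path which contains all edges of $M$ in that clique. So $K\cup F$ has a Hamilton cycle containing $F$. By Lemma~\ref{transfer} with $\alpha:=1/5$, the same is true for $G$. Thus we can apply Lemma~\ref{slack} with $\xi:=\eps$.
\end{proof}

\subsection{The case of a large almost independent set}

Here we will find a partition $S,T$ of $V(G)$ in which $G[S]$ is sparse and $G[S,T]$ is almost complete. The difficulty is that a Hamilton cycle which avoids $G[S]$ has only $|T|-|S|$ edges inside $T$, and this may be less than $t$. In that situation the minimum degree forces edges inside $S$. We will use these edges repeatedly in order to make room for $t$ edges inside $T$ in every cycle.

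\begin{lemma}\label{bip}
Suppose that $0<1/n\ll\eta\ll\eps\ll1$ and that $t\le\eta n$. Let $A,B$ be a partition of $V(G)$ with $|A|=\lfloor n/2\rfloor$ and $e(A)\le\eps n^2$. Then $\hc(G)\le k$.
\end{lemma}

\begin{proof}
Since $\delta\ge|B|$, each $v\in A$ has at most $d(v,A)$ non-neighbours in $B$. So at most $2\eps n^2$ pairs in $A\times B$ are non-adjacent. Let
$$S:=\{v:d(v,A)<n/200\},\qquad T:=V(G)\setminus S,\qquad j:=|T|-|S|.$$
The bound on $e(A)$ gives $|A\setminus S|\le400\eps n$. Each vertex in $S\setminus A$ has at least $n/3$ non-neighbours in $A$, and so $|S\setminus A|\le6\eps n$. These two bounds imply the following properties:
\begin{itemize}
\item[(b$_1$)] $|j|\le\sqrt\eps n$.
\item[(b$_2$)] $e(S)\le7\eps n^2$ and $\Delta(G[S])\le n/150$.
\item[(b$_3$)] $\delta(G[S,T])\ge n/300$ and $e(S,T)\ge|S||T|-\sqrt\eps n^2$.
\end{itemize}
By (b$_3$), Proposition~\ref{balanced} and Lemma~\ref{transfer} (with $\alpha:=1/300$), we also have the following:
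\begin{itemize}
\item[(b$_4$)] Every balanced path system in $G$ with at most $n/1500$ edges lies in a Hamilton cycle of $G$.
\end{itemize}

Suppose first that $e(T)\le n^2/10$. Any Hamilton cycle of $G$ has at least $|j|$ edges inside the larger of $S$ and $T$. Choose exactly $|j|$ of these edges to form a balanced path system $F_0$. Obtain $G'$ from $G[S,T]$ by deleting the vertices covered by $F_0$. Then
$$e(G)-e(G')\le n^2/10+7\eps n^2+2\sqrt\eps n^2\le n^2/9.$$
If $M$ is a matching in $G'$ with at most $\eps n$ edges, then $M\cup F_0$ is balanced, and (b$_4$) applies to it. So we are done by Lemma~\ref{slack}.

From now on we assume that $e(T)>n^2/10$. By (b$_4$), it suffices to find $k$ balanced matchings $F_1,\dots,F_k$, each with at most $n/1500$ edges, whose union is $G$. We construct them in three steps.

\medskip\noindent\textbf{Step 1: The edges inside $S$.}
We find matchings $M_1,\dots,M_k$ with union $G[S]$ such that
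\begin{itemize}
\item[(c$_1$)] $t-j\le e(M_i)\le\sqrt\eps n$ for all $i\le k$;
\item[(c$_2$)] every vertex is covered by at most $k/7$ of the $M_i$.
\end{itemize}
Let $m:=\lfloor n/10\rfloor$. By (b$_2$) and Proposition~\ref{matchings}(i), $G[S]$ decomposes into $m$ matchings whose sizes differ by at most one. Note that $k\ge m$ by \eqref{klarge}. Let $M_1,\dots,M_k$ run through these $m$ matchings cyclically.

The upper bound in (c$_1$) follows from (b$_2$). The lower bound is trivial if $j\ge t$. If $j<t$, then $\delta(G[S])\ge\delta-|T|=(t-j)/2$. Since $|S|\ge4m$ by (b$_1$), we obtain
$$\frac{e(S)}{m}\ge\frac{(t-j)|S|}{4m}\ge t-j.$$
As $t-j$ is an integer, (c$_1$) follows. Finally, by (b$_2$) each vertex is covered by at most $(n/150)(k/m+1)\le k/7$ of the $M_i$.

\medskip\noindent\textbf{Step 2: The edges inside $T$.}
Let $p_i:=j+e(M_i)$. By (b$_1$) and (c$_1$),
\begin{equation}\label{pi}
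\max\{j,t\}\le p_i\le2\sqrt\eps n.
\end{equation}
We find matchings $N_1,\dots,N_k$ with union $G[T]$ such that
\begin{itemize}
\item[(c$_3$)] $e(N_i)=p_i$ for all $i\le k$;
\item[(c$_4$)] every vertex is covered by at most $k/7$ of the $N_i$.
\end{itemize}
We first claim that
\begin{equation}\label{eT}
e(T)\le k\max\{j,t\}.
\end{equation}
If $j\le t$, then $|T|\le\delta$, and so $e(T)\le\binom\delta2\le kt$. If $j>t$, then $\delta<|T|<n$. Since $j=2|T|-n$ and the expression in \eqref{identity} is decreasing, we have $\binom{|T|}2/j\le\binom\delta2/t\le k$. This proves \eqref{eT}.

By Proposition~\ref{matchings}(i), \eqref{pi} and \eqref{eT}, we can decompose $G[T]$ into matchings $N_1,\dots,N_k$ with $e(N_i)\le p_i$. At this stage every vertex is covered by fewer than $n\le k/8$ of them.

We now enlarge these matchings one edge at a time until (c$_3$) holds, allowing edges to be reused. Call a vertex \emph{busy} if it is covered by at least $k/8$ of the current matchings. By \eqref{pi}, there are never more than $32\sqrt\eps n$ busy vertices. Suppose that $e(N_i)<p_i$. At most $36\sqrt\eps n^2<e(T)$ edges meet a vertex which is busy or covered by $N_i$. So we can add to $N_i$ an edge of $G[T]$ which avoids all such vertices. In the end every vertex is covered at most $k/8+1\le k/7$ times, as required.

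\medskip\noindent\textbf{Step 3: The edges between $S$ and $T$.}
Start with $F_i:=M_i\cup N_i$. By (c$_3$), this is a balanced matching, and it has at most $3\sqrt\eps n$ edges. We add each edge $uv$ of $G[S,T]$ in turn to some $F_i$ which covers neither $u$ nor $v$ and which has so far received fewer than $\sqrt\eps n$ edges in this step.

By (c$_2$) and (c$_4$), the first requirement excludes at most $2(k/7+n)$ indices $i$. The second excludes at most $n/\sqrt\eps$ indices. By \eqref{klarge} and since $\eta\ll\eps$, these add up to less than $k$. So a suitable index always exists. Each of the final graphs $F_i$ is a balanced matching with at most $5\sqrt\eps n\le n/1500$ edges, and their union is $G$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Choose constants such that
$$0<1/n_0\ll\eta\ll\nu\ll\tau,\eps\ll1.$$
Suppose first that $t>\eta n$. Then we apply Theorem~\ref{maxdeg} with $\eta/2$ in place of $\eps$. Since $\Delta(G)\le n-1$, this gives $\hc(G)\le k$.

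If $t\le\eta n$, we apply Lemma~\ref{three}. In its Cases (a), (b) and (c), the bound $\hc(G)\le k$ follows from Lemmas~\ref{expander}, \ref{cliques} and~\ref{bip} respectively. \qed

\section{Proof of Proposition~\ref{hard}}\label{sec:hard}

We reduce from the problem of deciding whether a graph $H$ on $h\ge4$ vertices has a Hamilton path, which is NP-complete~\cite{GJ}. Let $a:=h^3$. Add isolated vertices to $H$ to obtain a graph on a set $S$ of $a-1$ vertices. Form $G$ by joining every vertex in $S$ to every vertex of a clique on a new set $T$ of $a$ vertices. Then $\delta(G)=a>|G|/2$, and every Hamilton cycle $C$ of $G$ satisfies $e_C(T)=e_C(S)+1$.

If $H$ has no Hamilton path, then $e_C(S)\le h-2$ for every such $C$. Hence
\begin{equation}\label{no}
\hc(G)\ge\frac1{h-1}\binom a2=\frac1h\binom a2+\frac{a(h^2+h+1)}{2h}>\frac1h\binom a2+2a.
\end{equation}

Now suppose that $H$ has a Hamilton path $P$. We cover the three kinds of edges of $G$ separately.
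\begin{itemize}
\item By Proposition~\ref{matchings}(i), $G[T]$ decomposes into $\lceil\binom a2/h\rceil$ matchings with at most $h$ edges each. Extend each of them to a matching in $G[T]$ with exactly $h$ edges. Together with $P$, this forms a balanced path system, which lies in a Hamilton cycle of $G$ by Proposition~\ref{balanced}.
\item $G[S,T]$ decomposes into $a$ matchings which cover $S$. Each of these lies in a Hamilton path of $G[S,T]$ with both ends in $T$, and hence in a Hamilton cycle of $G$.
\item Each of the fewer than $h^2$ edges of $H$ lies in a Hamilton cycle of $G$ by Theorem~\ref{posa}.
\end{itemize}
Altogether, $\hc(G)\le\binom a2/h+1+a+h^2\le\binom a2/h+2a$. Comparing this with \eqref{no}, we see that $\hc(G)$ determines whether $H$ has a Hamilton path. \qed

\end{document}
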